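# The open core fragments of Halpern–Shoham logic are undecidable

Claude

*Autonomous unpublished manuscript*

## Abstract

Bresolin, Kurucz, Muñoz-Velasco, Ryzhikov, Sciavicco and Zakharyaschev classified the Horn fragments of the Halpern–Shoham interval logic HS. They left three decidability questions open, all about *core* (binary Horn) clauses. We show that all three problems are undecidable.

The diamond-only core fragment is undecidable over every class that contains arbitrarily large linear orders, under both the reflexive and the irreflexive semantics. Over ℕ and ℤ it is Σ¹₁-complete, like full HS. The box-only core fragment is undecidable under the irreflexive semantics over every such class of discrete orders.

## 1. Known and new results

Satisfiability in HS is undecidable, and it is Σ¹₁-complete over ℕ and ℤ [4]. Bresolin et al. [3] studied what happens when only Horn clauses are allowed.

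- The diamond-only Horn fragment is undecidable.
- The box-only Horn fragment is undecidable over discrete orders under the irreflexive semantics. It is P-complete over dense orders and under the reflexive semantics.
- The core fragment HS_core, with both boxes and diamonds, is undecidable under the irreflexive semantics.

Wałęga [9] later proved that the box-only core fragment is P-complete over dense orders with point intervals. Three entries in the table of results of [3] are marked "decidable?". To my knowledge they have remained open.

| Fragment | Setting | Status in [3] | This paper |
|---|---|---|---|
| HS_core | reflexive semantics | PSpace-hard, decidability open | undecidable |
| HS◇_core | either semantics | decidability open | undecidable |
| HS□_core | discrete orders, irreflexive semantics | PSpace-hard, decidability open | undecidable |

Call a class of linear orders *unbounded* if, for every n, it contains an order with at least n points. Over any other class, satisfiability is trivially decidable.

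**Theorem 1.** Satisfiability of HS◇_core, and hence of HS_core, is undecidable over every unbounded class of linear orders. This holds whichever relations are read reflexively, with or without point intervals.

**Theorem 2.** Under the irreflexive semantics, satisfiability of HS□_core is undecidable over every unbounded class of discrete orders. This holds with or without point intervals, and using only the relations B, E and their converses.

**Theorem 3.** Under the semantics of Theorems 1 and 2, respectively:

1. Both problems are Σ⁰₁-complete over the class of finite orders.
2. Both are Π⁰₁-complete over the class of discrete orders. The problem for HS◇_core is also Π⁰₁-complete over the classes of all orders and of dense orders.
3. The problem for HS◇_core is Σ¹₁-complete over ℕ and over ℤ.

**Method.** The starting point is an idea of Thost [8] from temporal description logic, which builds on Baader et al. [2]. An *interval-rigid* predicate must hold throughout a short window around each of its occurrences. Thost showed that such windows, combined with cyclically rotating phase labels, let binary inclusions express the next-time operator and conjunction.

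We use windows and phases in both reductions.

- With diamonds, we require every relevant point to lie in a window that runs once through all phases. This creates a successor structure, only as long as it is needed, in an arbitrary linear order.
- With boxes, a box supplies the conjunction over a window. Phases ensure that the conjunction succeeds only where intended.

In both cases we then define multiplication by constants, after which binary clauses suffice to simulate a machine.

Other simulations of ternary clauses by binary ones appear in [1, 3]. The prime-power coding of registers is Minsky's [5]. Using non-nested intervals as an order-preserving correspondence is standard in interval logic.

## 2. Preliminaries

### 2.1 The logic

We follow [3]. An *interval* of a linear order T is a pair [x,y] with x ≤ y. It is *proper* if x < y. Point intervals may be admitted or excluded. The order T is *discrete* if every non-maximal point has an immediate successor and every non-minimal point has an immediate predecessor.

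The irreflexive relations from [x,y] to [x′,y′] are as follows.

| Relation | Condition | Relation | Condition |
|---|---|---|---|
| A | y = x′ < y′ | Ā | x′ < y′ = x |
| B | x = x′, y′ < y | E | x < x′, y′ = y |
| D | x < x′, y′ < y | O | x < x′ < y < y′ |
| L | y < x′ | | |

The relations B̄, Ē, D̄, Ō, L̄ are the converses. The reflexive version of a relation replaces < by ≤.

A model assigns a set of intervals to each variable p; these are the *p-intervals*. Literals are given by

λ ::= ⊤ | ⊥ | p | ⟨R⟩λ | [R]λ,

with the usual Kripke semantics. A *core formula* is a conjunction of *initial literals* and *clauses* λ → λ′ or λ ∧ λ′ → ⊥. A model satisfies it if all initial literals hold at some one interval and every clause holds at every interval. In HS◇_core the literals contain no boxes. In HS□_core they contain no diamonds.

### 2.2 Programs

A *program* P has a finite set Π of odd primes containing 3, a finite set Q of states including q₀ and rej, and finitely many instructions (q, op, q′). Each op is one of the following partial functions on ℕ, where a ∈ Π:

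- ×a;
- ÷a, defined on the multiples of a;
- *test s mod 2a*, for even s, which is the identity restricted to n ≡ s (mod 2a).

We require that the source state of each ÷a instruction differs from q₀ and is entered only by *test 0 mod 2a*. Throughout, put

K = 4·∏_{a∈Π} a and b = max Π.

An instruction (q, op, q′) takes the configuration (q,n) to (q′, op(n)) when op(n) is defined. *Reachable* means reachable from (q₀,2). Every reachable value is ≡ 2 (mod 4).

Call P **bad** if the state rej is reachable. Call P **good** if it is not bad and only finitely many configurations are reachable.

A register machine, deterministic or not, translates into a program. Register contents v₁,…,v_k are coded by 2·a₁^{v₁}⋯a_k^{v_k}, where Π = {a₁,…,a_k} and a₁ = 3. For the register with prime a:

- an increment is ×a;
- a decrement is *test 0 mod 2a* into a fresh state, followed by ÷a;
- a zero test is the family of tests for s = 2, 4, …, 2a−2, with a common source and a common target.

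**Lemma 4.** Fix a fragment, a semantics and a class of orders. Suppose that from P we can compute a formula of the fragment that is satisfiable if P is good and unsatisfiable if P is bad. Then satisfiability is undecidable. If it belongs to Σ⁰₁ or to Π⁰₁, it is complete for that class.

*Proof.* Let φ_e be the e-th partial computable function. The sets I_i = {e : φ_e(e) = i}, for i = 0, 1, are effectively inseparable. Hence no computable set contains one of them and misses the other. Moreover, any computably enumerable set that does so is creative, and therefore Σ⁰₁-complete [6, 7].

From e, construct a deterministic register machine that starts with empty registers, computes φ_e(e), and then halts, in state rej exactly if the result is 1. Its program is good for e ∈ I₀ and bad for e ∈ I₁. Apply the facts above to the set of e whose formula is satisfiable, or to its complement. ∎

## 3. Diamonds: proof of Theorem 1

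Fix any of the semantics allowed in Theorem 1.

### 3.1 Three kinds of constraint

Let ℓ(p) and r(p) be the sets of left and right endpoints of p-intervals.

**Demands.** We use the following abbreviations.

| Abbreviation | Clause |
|---|---|
| r(p) ⊆ ℓ(q) | p → ⟨A⟩q |
| ℓ(p) ⊆ r(q) | p → ⟨Ā⟩q |
| ℓ(p) ⊆ ℓ(q) | p → ⟨Ā⟩⟨A⟩q |
| r(p) ⊆ r(q) | p → ⟨A⟩⟨Ā⟩q |

Each clause implies its inclusion. The converse holds if all labelled intervals are proper and none has an endpoint that is least or greatest in T.

**Prohibitions.** Let [x,y] range over p-intervals and [x′,y′] over q-intervals.

- NoNest(p,q) forbids x ≤ x′ ≤ y′ ≤ y. It consists of p ∧ q → ⊥ and p ∧ ⟨R⟩q → ⊥ for R ∈ {B, E, D}.
- NoCross(p,q) forbids x ≤ x′ ≤ y ≤ y′. It consists of p ∧ q → ⊥ and p ∧ ⟨R⟩q → ⊥ for R ∈ {B̄, E, O, A}.

In each case, equality and the listed irreflexive relations exhaust the forbidden pattern, and the reflexive versions stay within it. So these descriptions are exact under every semantics. We derive two further prohibitions.

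- "r(p) avoids q" is NoCross(p,q) ∧ NoNest(q,p).
- "ℓ(p) avoids q" is NoCross(q,p) ∧ NoNest(q,p).

They say exactly that no point of r(p), respectively ℓ(p), lies in a q-interval.

**Covering.** For variables z and w, let Cover consist of

z → ⟨A⟩⟨Ē⟩w and ⟨B̄⟩z → ⟨A⟩⟨Ē⟩w.

If Cover holds, [x,y] is a z-interval and x < u ≤ y, then u lies in a w-interval. Conversely, Cover holds if every point of every z-interval lies strictly inside a w-interval.

### 3.2 The formula Φ_P

We use variables h₀,…,h_{2K−1}, and say that h_j has *phase* ⌊j/2⌋. For m dividing K, the notation

ℓ(p) ≡ s (mod m)

means that ℓ(p) avoids every h_j whose phase is not ≡ s (mod m). The same notation applies to r(p).

The formula Φ_P has the initial literal o and the following clauses.

**(Φ1) Windows.**

- Cover, and ℓ(w) ⊆ ℓ(h₀).
- r(h_j) ⊆ ℓ(h_{j+1}) for j < 2K−1.
- NoNest(h_{2i}, h_{2i+1}) for i < K.
- NoNest(w, h_{2K−1}).

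**(Φ2) Guides.** For a ∈ Π and ε ∈ {0,1}:

- ℓ(g_{a,ε}) ≡ ε (mod 2) and r(g_{a,ε}) ≡ aε (mod 2a).
- NoNest(g_{a,ε}, g_{a,1−ε}).
- r(h_{2i}) ⊆ ℓ(g_{a,ε}) for i ≡ ε (mod 2).
- r(h_{2i}) ⊆ r(g_{a,ε}) for i ≡ aε (mod 2a).

**(Φ3) Start.**

- ℓ(o) ⊆ ℓ(w), NoNest(o,h₆), and r(o) ≡ 2 (mod 4).
- o → ⟨D⟩g_{a,0} for a ∈ Π.
- r(o) ⊆ r(t_{q₀}).

**(Φ4) Tokens.**

- ℓ(h_j) and r(h_j) avoid t_q, for all j and all q ∈ Q.
- r(t_rej) ≡ 0 (mod 4).

**(Φ5) Instructions.** Each instruction τ = (q, op, q′) has a variable e_τ.

- For ×a: ℓ(t_q) ⊆ ℓ(e_τ), r(e_τ) ⊆ r(t_{q′}), e_τ → g_{a,0} and e_τ → z.
- For ÷a: r(t_q) ⊆ r(e_τ), ℓ(e_τ) ⊆ ℓ(t_{q′}) and e_τ → g_{a,0}.
- For *test s mod 2a*: r(t_q) ⊆ r(e_τ), ℓ(e_τ) ⊆ ℓ(t_{q′}), and NoCross(e_τ,h_j) for every h_j of phase ≡ s (mod 2a).

This is an HS◇_core formula. The windows will cut time into cells, and a t_q-interval in cell n will represent (q,n). A token that passes a test is trapped in its cell. A token that fails a test may escape to cell 0, where it is harmless.

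### 3.3 Bad programs have no model

Consider any model of Φ_P, over any linear order.

**Cells.** Fix an o-interval and let c₀ be its left endpoint. A w-interval starts there.

Suppose that c_{kK} has been defined and starts a w-interval. By (Φ1), choose intervals H_{2kK},…,H_{2kK+2K−1} labelled h₀,…,h_{2K−1}. The first starts at c_{kK}, and each later one starts where the previous one ends. Those of odd index are proper, by NoNest(h_{2i},h_{2i+1}). Let [m,u] be the last one.

- If u lies in no w-interval, put N = (k+1)K and c_N = u, and stop.
- Otherwise choose a w-interval containing u. It cannot contain [m,u], so its left endpoint lies in (m,u]. Call that endpoint c_{(k+1)K} and continue.

If the process never stops, put N = ∞. For n < N, write H_{2n} = [c_n,m_n]. Then

c_n ≤ m_n < c_{n+1} and [c_n,c_{n+1}] ⊆ H_{2n} ∪ H_{2n+1}.

Every c_n, including c_N when N is finite, is an endpoint of an h-interval.

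Put pos(x) = n if c_n ≤ x < c_{n+1} with n < N; these points form *cell n*. Put pos(x) = −∞ if x < c₀, and pos(x) = +∞ for the remaining points. The map pos is nondecreasing, and pos(m_n) = n.

A point in cell n lies in an h-interval of phase n mod K. So a constraint ℓ(p) ≡ s (mod m) forces pos(x) ≡ s (mod m) for every x ∈ ℓ(p) of finite position. The same holds for r(p).

**The start.** The chosen o-interval does not contain H₆. Its right endpoint therefore has position at most 3, and so exactly 2.

Call a g_{a,ε}-interval an *a-guide of colour ε*. The o-interval contains an a-guide G_a of colour 0. The right endpoint of G_a has a position in {0,1,2} that is divisible by 2a. Hence both endpoints of G_a lie in cell 0.

**Lemma 5.** Let [x,y] be an a-guide and let n ≥ 1 be an integer.

1. If pos(y) = an, then pos(x) = n.
2. If pos(x) = n and [x,y] is a z-interval, then pos(y) = an.

*Proof.* Two a-guides of opposite colours are not nested. So their left endpoints are distinct and are in the same strict order as their right endpoints.

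Let ε be the colour of [x,y], and let k ≥ 1 with k ≡ ε (mod 2). We first prove two inequalities.

(a) *If k < N and pos(x) ≥ k, then pos(y) ≥ ak.*

List G_a, then for each 0 < i < k a guide of colour i mod 2 starting at m_i, and finally [x,y]. The colours alternate and the left endpoints increase, so the right endpoints increase. Their positions start at 0 and, while finite, are alternately 0 and a modulo 2a. Each step thus gains at least a.

(b) *If ak < N and pos(y) ≥ ak, then pos(x) ≥ k.*

Use instead guides of colour i mod 2 ending at m_{ai}. Now the right endpoints increase, so the left endpoints do. Their positions start at 0 and alternate in parity while finite.

For part 1, we have n ≡ ε (mod 2), so (b) gives pos(x) ≥ n. This position is finite because x ≤ y, and it has parity ε. By (a), an ≥ a·pos(x). Hence pos(x) = n.

For part 2, (a) gives pos(y) ≥ an. Suppose pos(y) = +∞. If N = ∞, then (b) with large k contradicts pos(x) = n. If N is finite, then x < c_N ≤ y, so Cover puts c_N in a w-interval, contrary to the stopping rule. Thus pos(y) is a finite positive multiple of a, and part 1 gives pos(y) = an. ∎

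Call a t_q-interval a *q-token*. By (Φ4), a token contains no c_n. So if one endpoint of a token lies in cell n, the whole token does.

**Lemma 6.** Suppose there is a q-token in cell n ≥ 1, and an instruction τ takes (q,n) to (q′,n′). Then there is a q′-token in cell n′.

*Proof.* For ×a, an e_τ-interval starts in cell n. By Lemma 5(2) it ends in cell an, and a q′-token ends at the same point.

For ÷a, an e_τ-interval ends in cell n. By Lemma 5(1) it starts in cell n/a, and a q′-token starts at the same point.

For a test, an e_τ-interval [x,y] ends in cell n. The point y lies in an interval [u,v] ∈ {H_{2n},H_{2n+1}}, whose phase passes the test. NoCross gives x > u ≥ c_n. So x lies in cell n, and a q′-token starts there. ∎

By (Φ3) there is a q₀-token in cell 2. By Lemma 6, every reachable configuration has a token. If P is bad, there is a rej-token in a cell n ≡ 2 (mod 4), contradicting (Φ4). So Φ_P has no model when P is bad.

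### 3.4 Good programs have models

**Lemma 7.** Let S be a set of configurations with even values such that:

- S contains (q₀,2) and is closed under the instructions;
- (q′,0) ∈ S for every target state q′ of an instruction;
- a divides n whenever (q,n) ∈ S and q is the source of a ÷a instruction;
- (rej,n) ∈ S only if n = 0.

Then Φ_P is satisfiable over ℕ and over ℤ. If S is finite, Φ_P is satisfiable over every linear order with sufficiently many points.

*Proof.* If S is finite, let N be a multiple of K greater than all values in S. Choose points of the order, in increasing order, and name them −1, 0, …, 10bN. They need not be consecutive. Over ℕ or ℤ we may instead take N = ∞ and points −1, 0, 1, …, whatever the size of S.

Label exactly the following intervals, where 0 ≤ n < N. Subscripts of h are read modulo 2K, and τ denotes an instruction with source q.

| Variable | Intervals |
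|---|---|
| h_{2n} | [10n, 10n+5] |
| h_{2n+1} | [10n+5, 10n+12] if n ≡ −1 (mod K); otherwise [10n+5, 10n+10] |
| w | [10n, 10(n+K)+1], for n divisible by K |
| g_{a, n mod 2} | [10n+i, 10an+j], for 4 ≤ i < j ≤ 7 |
| o | [0, 27] |
| t_q | [10n+6, 10n+7], for (q,n) ∈ S |
| e_τ and z, for ×a | [10n+6, 10an+7], for (q,n) ∈ S |
| e_τ, for ÷a | [10(n/a)+6, 10n+7], for (q,n) ∈ S |
| e_τ, for a test | for (q,n) ∈ S: [10n+6, 10n+7] if n passes, and [6, 10n+7] if n fails |

*Demands.* All labelled intervals are proper and have no extreme endpoint. It therefore suffices to check the inclusions of endpoints, which follow from the table and the assumptions on S. In particular, a failed test uses the token of (q′,0).

The e_τ-intervals for ×a and ÷a are a-guides of colour 0, since all values in S are even. The guide [4,5] lies strictly inside the o-interval.

*Cover.* Every point u of a z-interval satisfies 10n < u ≤ 10(n+K) for some multiple n < N of K. So u lies strictly inside a w-interval.

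*Congruences.* The points 10n+4,…,10n+7 lie only in h-intervals of phase n mod K. This gives every congruence constraint.

*Other prohibitions.*

- An h_{2K−1}-interval is [10n−5, 10n+2] with n divisible by K. No w-interval contains it.
- No h-interval of even index contains one of odd index.
- The o-interval ends before any h₆-interval starts.
- Two a-guides of opposite colours come from different values of n, so they are not nested.
- Endpoints of h-intervals are 0, 2 or 5 modulo 10, so they lie in no token.
- The interval of a passed test contains no left endpoint of an h-interval. The right endpoint of the interval of a failed test lies in no h-interval of a passing phase. In both cases NoCross holds. ∎

If P is good, apply Lemma 7 to the reachable configurations together with Q × {0}. Then Φ_P has a model in every unbounded class. Together with Section 3.3 and Lemma 4, this proves Theorem 1. ∎

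## 4. Boxes: proof of Theorem 2

In this section T is discrete and all relations are irreflexive. We admit point intervals until the last paragraph.

### 4.1 Preparations

**Removing tests.** Replace each *test s mod 2a* by a path through fresh states with the operations

+1 (j times), ÷a, ×a, −1 (j times),

where 0 ≤ j < 2a and j ≡ −s (mod 2a). The number j is even, so on even inputs this path computes the same partial function as the test.

Goodness and badness are preserved. All reachable values are at least 2, and *the values reachable with any one state have the same parity*. We no longer need the requirement that a test precedes each division.

**Rules.** A *rule* φ ⇒ p says that the variable p holds wherever φ does. Here φ is built from variables, ⊤ and ⊥ using ∨ and the boxes and diamonds of B, B̄, E, Ē.

Rules can be expressed in HS□_core. Introduce a variable v_ψ for each subformula ψ of φ, and use these clauses:

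- ψ → v_ψ, for atomic ψ;
- v_ψ → v_{ψ∨χ} and v_χ → v_{ψ∨χ};
- [R]v_ψ → v_{[R]ψ};
- v_ψ → [R̄]v_{⟨R⟩ψ}, where R̄ is the converse of R;
- v_φ → p.

They force v_ψ to hold wherever ψ does, so they imply the rule. Conversely, if the rule holds, interpreting each v_ψ as ψ satisfies them.

**Window operators.** Define

End φ = ⟨B̄⟩[B]⟨Ē⟩[E][Ē]φ and Beg φ = ⟨Ē⟩[E]⟨B̄⟩[B][B̄]φ.

Call a non-minimal point v *end-full* for φ if φ holds at [u,v] for all u < v. Call a non-maximal point u *begin-full* for φ if φ holds at [u,v] for all v > u.

**Lemma 8.** End φ holds at [x,y] iff x is not minimal, y is not maximal, and every point of [x,y] is end-full for φ. The same is true of Beg φ with "begin-full". In particular, if no two consecutive points are full, the operator holds only at point intervals.

*Proof.* By discreteness, ⟨B̄⟩[B]ψ holds at [x,y] iff y is not maximal and ψ holds at [x,v] for every v ∈ [x,y]. Likewise, ⟨Ē⟩[E]ψ holds at [x,y] iff x is not minimal and ψ holds at [u,y] for every u ∈ [x,y].

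Hence ⟨Ē⟩[E][Ē]φ holds at [x,v] iff x is not minimal and v is end-full. This gives the claim for End. The claim for Beg is symmetric. ∎

Using variables hi_a and lo_a, define:

- X_{+1}(p) = End(⟨B⟩p ∨ ⟨B⟩⟨B⟩⊤);
- X_{−1}(p) = Beg(⟨E⟩p ∨ ⟨B⟩⟨B⟩⊤);
- X_{×a}(p) = End(⟨B⟩p ∨ ⟨E⟩hi_a ∨ ⟨Ē⟩lo_a);
- X_{÷a}(p) = Beg(⟨E⟩p ∨ ⟨B⟩hi_a ∨ ⟨B̄⟩lo_a).

The variables hi_a and lo_a will describe the two sides of the line y = ax.

### 4.2 The formula Ψ_P

We use the states as variables, together with phase variables p_i for i ∈ ℤ/Kℤ. For a ∈ Π, let F_a be the disjunction of p_i ∨ ⟨E⟩p_i over all i not divisible by a.

The formula Ψ_P has the initial literal o and the following clauses and rules.

- **(Ψ1)** o → [B]⊥ and o ∧ [B̄][B̄]⊥ → ⊥.
- **(Ψ2)** o ⇒ p₁, and X_{+1}(p_i) ⇒ p_{i+1} for all i.
- **(Ψ3)** ⟨B⟩^{a−1}(o ∨ ⟨E⟩o) ∨ ⟨B⟩^a[Ē]hi_a ⇒ hi_a, for a ∈ Π.
- **(Ψ4)** [B] (⟨Ē⟩lo_a ∨ F_a) ⇒ lo_a, for a ∈ Π.
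- **(Ψ5)** X_{+1}(o) ⇒ q₀, and X_op(q) ⇒ q′ for every instruction (q, op, q′).
- **(Ψ6)** rej → ⊥, and q ∧ [B̄]lo_b → ⊥ for every state q.

Once a point has been named 1, we identify the points at finite distance from it with integers and call them *finite*. Put pos(x) = x for these points. All other points have position −∞ or +∞. Define three sets of intervals of T:

- Ph_i consists of the [n,n] with n ≥ 1 finite and non-maximal, and n ≡ i (mod K).
- Hi_a consists of the [x,y] with pos(x) < +∞ and pos(y) ≥ a·max(pos(x),1).
- Lo_a consists of all point intervals and all [m,n] with m, n finite and 1 ≤ m ≤ n ≤ am.

### 4.3 Bad programs have no model

Take a model of Ψ_P and an o-interval. By (Ψ1) it is a point interval, which we name [1,1], and the points 2 and 3 exist.

**Lemma 9.** The variables p_i, hi_a and lo_a hold throughout Ph_i, Hi_a and Lo_a, respectively.

*Proof.* The formula ⟨B⟩⟨B⟩⊤ holds exactly at the intervals with at least three points. So the claim for p_i follows from (Ψ2) and Lemma 8, by induction on n.

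For hi_a, we show by induction on k ≥ 1 that it holds at [x,y] whenever pos(x) ≤ k and pos(y) ≥ ak. The first disjunct of (Ψ3) gives the case k = 1. Now let pos(x) ≤ k+1 and pos(y) ≥ a(k+1). Since k+1 ≤ ak, the pair [x,ak] is an interval. It satisfies [Ē]hi_a by induction, and it is reached from [x,y] in a steps of B. So the second disjunct applies.

Point intervals satisfy lo_a because the box in (Ψ4) is vacuous there. For [m,n] with 1 ≤ m < n ≤ am, use induction on m. Let m ≤ v < n.

- If v ≤ a(m−1), then m ≥ 2 and [m−1,v] satisfies lo_a. So [m,v] satisfies ⟨Ē⟩lo_a.
- Otherwise a(m−1) < v < am, and [m,v] satisfies F_a.

Thus (Ψ4) applies at [m,n]. ∎

Suppose a state q holds at [n,n], with n ≥ 2 finite. Then the point bn+1 exists. Otherwise every interval starting at n would belong to Lo_b, contradicting (Ψ6).

We now show by induction that, for every reachable (q,n), the point n exists and q holds at [n,n]. For (q₀,2) this follows from (Ψ5).

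Consider a step from (q,n) to (q′,n′). We have 2 ≤ n′ ≤ bn, so n′ exists and is neither minimal nor maximal. By Lemma 8 and (Ψ5), it suffices to show that n′ is full for the relevant formula. For +1 and −1 this is immediate.

For ×a, the interval [n,n′] satisfies both hi_a and lo_a. So a proper interval [u,n′] satisfies ⟨E⟩hi_a if u < n, satisfies ⟨B⟩q if u = n, and satisfies ⟨Ē⟩lo_a if u > n.

For ÷a, the interval [n′,n] satisfies both hi_a and lo_a. So a proper interval [n′,v] satisfies ⟨B̄⟩lo_a if v < n, satisfies ⟨E⟩q if v = n, and satisfies ⟨B⟩hi_a if v > n.

This completes the induction. If P is bad, then rej holds somewhere, contradicting (Ψ6).

### 4.4 Good programs have models

Let P be good, with largest reachable value M. Let T be any discrete order with at least bM+1 points.

If T has a least point, name it 1. Otherwise take any point, go back bM predecessors, and name the result 1. In both cases the points 1,…,bM+1 exist.

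Let Z_q be the set of values reachable with state q. Interpret the variables as follows:

- o by {[1,1]};
- p_i, hi_a and lo_a by Ph_i, Hi_a and Lo_a;
- each state q by {[n,n] : n ∈ Z_q}.

Then (Ψ1) holds. So does (Ψ6), because Z_rej is empty and [n,bn+1] ∉ Lo_b.

**Rule (Ψ3).** The first disjunct holds at [x,y] only if pos(x) ≤ 1 and pos(y) ≥ a, in which case [x,y] ∈ Hi_a.

Suppose the second disjunct holds. Then some [x,y′], reached in a steps of B, satisfies [Ē]hi_a. If x is least in T, then x = 1 and pos(y) ≥ a. Otherwise [x⁻,y′] ∈ Hi_a, where x⁻ is the predecessor of x. Then pos(x) < +∞ and

pos(y) ≥ a·max(pos(x)−1, 1) + a ≥ a·max(pos(x), 1).

In both cases [x,y] ∈ Hi_a.

**Rule (Ψ4).** The formula ⟨Ē⟩lo_a holds at [u,v] only if u and v are finite and 2 ≤ u ≤ v ≤ a(u−1). The formula F_a holds at [u,v] only if v is finite, positive and not divisible by a.

Let a proper interval [x,y] satisfy the premise of (Ψ4). Its prefix [x,x] shows that x is finite and positive. If pos(y) > ax, then its prefix [x,ax] satisfies neither disjunct. Hence [x,y] ∈ Lo_a. Point intervals belong to Lo_a by definition.

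**Rules (Ψ2) and (Ψ5).** The rule o ⇒ p₁ is clear. Every other rule has the form X_op(p) ⇒ p′, where p holds exactly at the point intervals of a set Z of positive integers of one parity.

We show that every full point belongs to op(Z). This suffices. Indeed, op(Z) also has one parity, so by Lemma 8 the premise holds only at intervals [n,n] with n ∈ op(Z) non-maximal. The variable p′ holds at all of these.

*The operations ±1.* If v is end-full for +1, the two-point interval ending at v shows that the predecessor of v lies in Z. The case −1 is symmetric.

*The operation ×a.* Here Z = Z_q ⊆ {2,…,M}. If v is end-full, every u < v satisfies one of the following:

1. u ∈ Z;
2. pos(u) < +∞ and pos(v) ≥ a·max(pos(u)+1, 1);
3. u and v are finite, u ≥ 2 and v ≤ a(u−1).

If pos(v) = +∞ or pos(v) ≤ 1, the predecessor of v violates all three. If 2 ≤ v < a, then u = 1 does. So v is finite and k = ⌊v/a⌋ ≥ 1.

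The point u = k violates conditions 2 and 3, so k ∈ Z. If v > ak, then u = k+1 < v also violates conditions 2 and 3. That would put both k and k+1 in Z, which is impossible. Hence v = ak with k ∈ Z.

*The operation ÷a.* Again Z ⊆ {2,…,M}. If u is begin-full, every v > u satisfies one of the following:

1. v ∈ Z;
2. pos(u) < +∞ and pos(v) > a·max(pos(u), 1);
3. u and v are finite, u ≥ 1, v < au, and v is not maximal.

If pos(u) = +∞, the successor of u violates all three. If pos(u) ≤ 0, then v = 1 does. So u is finite and positive.

If the point au did not exist, T would have a greatest point v with u < v < au and v > M. This point would violate all three conditions. So au exists. It violates conditions 2 and 3, and hence au ∈ Z.

Thus Ψ_P is satisfiable over T. Together with Section 4.3 and Lemma 4, this proves Theorem 2 when point intervals are admitted.

**Excluding point intervals.** Let T′ be T with its greatest point removed, if it has one. Then T′ is discrete. Write y⁺ for the successor of y in T. The map [x,y] ↦ [x,y⁺] is a bijection from all intervals of T′ to the proper intervals of T. It preserves and reflects B, B̄, E and Ē. So the same formula Ψ_P works when point intervals are excluded. ∎

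## 5. Exact complexity: proof of Theorem 3

### Parts 1 and 2

An HS formula translates into a first-order sentence about the order, with one binary predicate for each variable. So satisfiability over finite orders is in Σ⁰₁.

The classes of all, discrete and dense linear orders are finitely axiomatisable. Satisfiability over each is therefore in Π⁰₁, by the completeness theorem. Lemma 4, applied to Φ_P and Ψ_P, gives the matching lower bounds.

### Part 3

Satisfiability over ℕ or ℤ asserts the existence of a valuation with an arithmetical property, so it is in Σ¹₁. For hardness, we reduce from the Σ¹₁-complete problem of whether a computable tree of finite sequences of natural numbers has an infinite branch [7].

Identify finite sequences with numbers by a computable bijection. Call (i,j) a *conflict* if i is not in the tree, or if i and j are incomparable sequences. The tree has an infinite branch iff there is an infinite Y ⊆ ℕ with no conflict in Y × Y.

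Construct a nondeterministic register machine with states in, chk and out, such that no instruction enters in. Started in state in with registers (i,0,…,0), it has two options.

- It empties the first register and enters chk. This is the only way to reach chk.
- It guesses j and, if (i,j) is a conflict, enters out with registers (j,0,…,0). This is the only way to reach out.

Translate the machine into a program P as in Section 2.2, with q₀ and rej as additional isolated states. If d is coprime to K, multiplying all values of a run by d gives another run, because divisibility by the primes in Π is unchanged.

Add the following HS◇_core clauses to Φ_P.

- **(E1)** h_{2K−1} → ⟨A⟩⟨Ē⟩w.
- **(E2)** r(t_in) ≡ 2 (mod 4), and r(t_in) avoids every h_j whose phase is divisible by a prime in Π∖{3}.
- **(E3)** h₅ ∧ ⟨L⟩t_chk → ⊥.
- **(E4)** r(t_q) ⊆ ℓ(f_q) and r(f_q) ≡ 1 (mod 2), for q ∈ {in, out}.
- **(E5)** ℓ(f_in) avoids f_out, and ℓ(f_out) avoids f_in.
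- **(E6)** o → ⟨L⟩t_in and f_in → ⟨L⟩t_in.

**From a model to a branch.** Take a model over ℕ or ℤ and build cells as in Section 3.3. By (E1), N = ∞. The points c_n are strictly increasing and hence unbounded, so no point has position +∞.

By (E4), an f_in- or f_out-interval starting in an even cell n ends in a later cell, and thus contains c_{n+1}. By (E2), (E4) and (E6), infinitely many cells contain in-tokens.

By (E2), each such cell has number 2·3^i·d with d coprime to K. Lemma 6 gives a chk-token in cell 2d. If d > 1, this token starts after H₅ ends, contradicting (E3). So d = 1, and

Y = {i : cell 2·3^i contains an in-token}

is infinite.

Suppose (i,j) ∈ Y × Y is a conflict. By Lemma 6, the cell n = 2·3^j contains an out-token as well as an in-token. Their f-intervals both contain c_{n+1}, so one contains the left endpoint of the other. This contradicts (E5). Hence Y has no conflict, and the tree has an infinite branch.

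**From a branch to a model.** Let Y be infinite and without conflicts. Let S consist of:

- the configuration (q₀,2);
- all (q,0) with q ≠ in;
- all configurations reachable from some (in, 2·3^i) with i ∈ Y.

This set satisfies the hypotheses of Lemma 7. Take the model constructed there with N = ∞. For q ∈ {in, out} and (q,n) ∈ S, label [10n+7, 10n+15] by f_q.

Clause (E1) holds because each h_{2K−1}-interval ends strictly inside the next window. Clauses (E2) and (E4) hold by construction. Clause (E3) holds because chk-tokens lie only in cells 0 and 2. The in-tokens and out-tokens lie in different even cells, so their f-intervals are disjoint, which gives (E5). Finally, (E6) holds because Y is infinite. ∎

Theorems 1 and 2 settle every decidability question in the table of [3]. We have not determined the exact degree of undecidability of HS□_core over the single orders ℕ and ℤ.
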